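# Exact eigenvectors of the six-vertex corner transfer matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foda and Miwa conjectured that the eigenvectors of the renormalized corner-transfer-matrix Hamiltonian of the anti-ferroelectric six-vertex model form the level-1 vacuum module of $U_q(\widehat{\mathfrak{sl}}(2))$. The identification has so far been established order by order in $q$. We prove that the eigenvalue equations and the module structure hold at every $-1<q<0$, with absolutely convergent sums. We give a closed formula for every component of the ground state. Each component is an integer polynomial in $1/(q+q^{-1})$, so its low-temperature series terminates. We also prove the rationality, crystal-limit and intertwining conjectures of Davies, Foda, Jimbo, Miwa and Nakayashiki.

## 1. Introduction

### 1.1. *Motivation and results*

The logarithm of Baxter's corner transfer matrix (CTM) [B] is a spin-chain Hamiltonian whose couplings grow linearly along a half line. Foda and Miwa [FM] renormalized it in a low-temperature expansion and conjectured that its eigenvectors form the module $V(\Lambda_0)$. Both the Hamiltonian and the Chevalley generators act by infinite sums. We ask whether these sums converge at a given temperature, and what the eigenvectors are.

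Both questions are answered by studying one operator, the product of two vertex operators along the ground-state path. In §2 we show that it is bounded. In §3 we show that its top eigenvalue is simple and isolated for all $-1<q<0$. The gap controls all the infinite sums (§4). The top eigenvector is Gaussian, which gives the closed formula (§5). In §6 we pass to the limit $q\to0$.

### 1.2. *Statements*

Set $x=-q$, $\varepsilon=q/(1+q^2)$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. A *path* is a sequence $p$ of signs that differs from $\emptyset=(-+-+\cdots)$ at finitely many sites, the last of which is $l(p)$. Put
$$s(p)=\tfrac12\sum_k\bigl(p(k)-\emptyset(k)\bigr),\quad s_k(p)=\tfrac12\sum_{j<k}p(j),\quad \omega(p)=\tfrac12s(p)+\tfrac12\sum_{p(k)=p(k+1)}k .$$
The path $\sigma_k^\pm p$ is obtained by changing $p(k)$ from $\mp$ to $\pm$. The path $Q_kp$ is obtained by exchanging distinct signs at the sites $k,k+1$. If the operation is impossible the result is $0$, and $c(0)=0$.

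The operators of [FM] act on functions $c$ of paths by $t_1=q^{2s}$, $t_0=q^{1-2s}$ and
$$\begin{aligned}
(e_0c)(p)&=\sum_kq^{2s_k(p)}c(\sigma_k^+p),&(f_0c)(p)&=\sum_kq^{2-2s(p)+2s_k(p)}c(\sigma_k^-p),\\
(e_1c)(p)&=\sum_kq^{-2s_k(p)}c(\sigma_k^-p),&(f_1c)(p)&=\sum_kq^{1+2s(p)-2s_k(p)}c(\sigma_k^+p),
\end{aligned}\tag{1.2.1}$$
$$(\mathcal Hc)(p)=\frac{1+q^2}{1-q^2}\Bigl\{\bigl(\omega(p)-\varepsilon qs(p)\bigr)c(p)+\varepsilon\sum_kk\bigl(c(Q_kp)-R_kc(p)\bigr)\Bigr\}.\tag{1.2.2}$$
The counterterm $R_k$ is the value of the normalized ground state at $Q_k\emptyset$. Let $|0\rangle$ be the highest weight vector of $V(\Lambda_0)$. The derivation $d$ is fixed by $d|0\rangle=0$ and $[d,f_i]=\delta_{i0}f_i$.

**Theorem 1.1.** *Let $-1<q<0$. There is an injective linear map $v\mapsto c(\cdot,v)$ on $V(\Lambda_0)$, with $c(\emptyset,|0\rangle)=1$, that has the following properties. With $R_k=c(Q_k\emptyset,|0\rangle)$, the series (1.2.1–2) converge geometrically on every $c(\cdot,v)$, and*
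$$\mathcal Hc(\cdot,v)=c(\cdot,dv),\qquad Xc(\cdot,v)=c(\cdot,Xv)\quad(X=e_i,f_i,t_i).$$

**Theorem 1.2.** *Let $s(p)=0$ and $l(p)\le2m$. Let $a_1<\dots<a_m$ be the positions of the plus signs among the first $2m$ sites, and put $y_j=u_j(1+\varepsilon^2u_j)$. Then $c(p,|0\rangle)$ is $(-\varepsilon)^{\sum_j(2j-a_j)}$ times the coefficient of $u_1^{a_1-1}\cdots u_m^{a_m-1}$ in*
$$\prod_{j}\frac{(1+y_j)(1+2\varepsilon^2u_j)}{(1+\varepsilon^2u_j)^{2m}}\prod_{i<j}(y_j-y_i)(1+u_j+\varepsilon^2u_iu_j)\bigl((1+\varepsilon^2u_i)(1+\varepsilon^2u_j)-\varepsilon^2\bigr).\tag{1.2.3}$$
*It lies in $\varepsilon^{\iota(p)}\mathbf Z[\varepsilon^2]$, where $\iota(p)=\sum_j|a_j-2j|$. If $v$ is a monomial in $f_0,f_1$ applied to $|0\rangle$, then $c(p,v)\in\mathbf Z[q^{\pm1},\varepsilon]$ for every path $p$.*

The crystal base of $V(\Lambda_0)$ is labelled by paths [MM]. Let $v_p$ be weight vectors over $\mathbf Q(q)$ that lift it, for instance the global base.

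**Theorem 1.3.** *The coefficient $c(p,v_{p'})$ is a rational function of $q$, regular at $q=0$, with value $\delta_{pp'}$ there. It equals the normalized limit of iterated vertex operators defined in [DFJMN, §2].*

Theorems 1.1 and 1.3 give parts (ii)–(iv) of the conjecture in [DFJMN, §2]. The case of $V(\Lambda_1)$ follows by reversing all spins. We also prove the conjecture of [FM, §3.2] on the invertibility of certain matrices (Proposition 5.1), and recover Conjecture 4.1 of [FM] as stated there (Corollary 6.1).

Completeness of the eigenvectors is proved in the setting of [FM], that of power series in $q$. At a fixed $q$ we do not classify all solutions of the infinite system $\mathcal Hc=\omega c$.

### 1.3. *Related work*

Davies [Da1] (see the account in [Da2, §4]) identified the low eigenvectors of truncated CTM Hamiltonians with weight vectors, to every order in $q$. His method extends to higher spin and rank. The order-by-order content of Corollary 6.1 is therefore due to him.

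The iteration of vertex operators was proposed in [DFJMN]. Etingof [E] proved that it converges $q$-adically, and reported Jimbo's Gaussian formula for the leading eigenvector. He left the crystal limit open and did not treat rationality.

The commuting family and the Gaussian vectors of §3 are those of [JKKKM], which builds on [S]. That paper also observes that the operator we need belongs to the family, and gives related integral formulas. Simplicity of the top eigenvalue is assumed there. We prove it, together with the gap, by applying the inversion-relation idea [B] to the whole spectrum. The passage from a contour integral to a coefficient formula in §5 follows the practice for polynomial solutions of the $q$KZ equation [DZ], [HL].

## 2. Vertex operators as bounded operators

### 2.1. *Recollections*

Let $\mathcal F=V(\Lambda_0)\oplus V(\Lambda_1)$, with highest weight vectors $|0\rangle,|1\rangle$. Let $D$ be the principal degree, vanishing on these two vectors, and call $J=2\times$spin the *charge*. On $V(\Lambda_0)$ we have $d=D/2+J/4$.

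Give $\mathcal F$ the Hermitian form with $f_i^\dagger=q^{-1}t_ie_i$ for which $|0\rangle,|1\rangle$ are orthonormal. The crystal base is orthonormal at $q=0$ [K], and the form is non-degenerate for $-1<q<0$. Hence it is positive. We work in the Hilbert completion and call the elements of $\mathcal F$ *finite*.

The vertex operators $\Phi_\pm(\zeta)$ exchange the two summands and satisfy $s^D\Phi_\mu(\zeta)s^{-D}=\Phi_\mu(s\zeta)$. They are determined by $(|1\rangle,\Phi_-|0\rangle)=(|0\rangle,\Phi_+|1\rangle)=1$ and the following relations, in which $\mu=-$ for $i=0$ and $\mu=+$ for $i=1$:
$$\begin{gathered}
\Phi_\mu e_i=\zeta\Phi_{-\mu}+q^{-1}e_i\Phi_\mu,\qquad\Phi_{-\mu}e_i=qe_i\Phi_{-\mu},\qquad\Phi_{\pm\mu}t_i=q^{\pm1}t_i\Phi_{\pm\mu},\\
\Phi_{-\mu}f_i=\zeta^{-1}t_i\Phi_\mu+f_i\Phi_{-\mu},\qquad\Phi_\mu f_i=f_i\Phi_\mu .
\end{gathered}\tag{2.1.1}$$
These are the operators of [JM], whose generators are our $q^{-1}t_ie_i$ and $q^{-1}t_i^{-1}f_i$. Let $G(\zeta_1,\dots,\zeta_n)$ be the tensor with components $\Phi_{\mu_n}(\zeta_n)\cdots\Phi_{\mu_1}(\zeta_1)$, and put
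$$F(z)=\frac{(q^6z;q^4)_\infty}{(q^4z;q^4)_\infty},\qquad g=F(q^{-2})^{-1}.$$
We use three facts from [JM] (see also [JKKKM, Appendix A]).

*Exchange.* With $\zeta=\zeta_1/\zeta_2$,
$$G(\zeta_1,\zeta_2)=\frac{F(\zeta^2)}{(\zeta-q^2\zeta^{-1})F(\zeta^{-2})}\,\check R(\zeta)\,G(\zeta_2,\zeta_1).\tag{2.1.2}$$
Here $\check R$ acts on equal signs as $\mathsf a=1-q^2\zeta^2$. On distinct signs it acts as $\mathsf c+\mathsf bQ$, where $Q$ exchanges them, $\mathsf b=q(1-\zeta^2)$ and $\mathsf c=(1-q^2)\zeta$.

*Inversion.*
$$g\sum_\mu\Phi_{-\mu}(\zeta/x)\Phi_\mu(\zeta)=1,\qquad g\,\Phi_\mu(\zeta)\Phi_{-\nu}(\zeta/x)=\delta_{\mu\nu}.\tag{2.1.3}$$

*Bosonization.* We have $\mathcal F=\bigoplus_J\mathbf C[b_1,b_2,\dots]e^{J\alpha/2}$, with $|0\rangle=1$, $|1\rangle=e^{\alpha/2}$, $\deg b_n=2n$ and $\deg e^{J\alpha/2}=J(J-1)/2$. Put
$$P_+(z)=\sum b_nz^n,\qquad P_-(z)=-\sum\gamma_nz^{-n}\frac{\partial}{\partial b_n},\qquad\gamma_n=\frac{q^{2n}}{n(1+q^{2n})}.$$
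On vectors of charge $J$,
$$\begin{aligned}
\Phi_-(\zeta)&=e^{P_+(\zeta^2)}e^{P_-(\zeta^2)}e^{\alpha/2}(-q^3)^{\lceil J/2\rceil}\zeta^J,\\
X(\xi)&=e^{-P_+(q\xi)-P_+(\xi/q)}e^{-P_-(q\xi)-P_-(\xi/q)}e^{-\alpha}(q^3\xi)^{-J}.
\end{aligned}$$
Finally $\Phi_+(\zeta)=\zeta\bigl(\Phi_-(\zeta)X_0-qX_0\Phi_-(\zeta)\bigr)$, where $X_0=q^3\oint X(\xi)\,d\xi/2\pi i$.

### 2.2. *Products*

**Lemma 2.1.** *A matrix element of $G(\zeta_1,\dots,\zeta_n)$ between finite vectors is a Laurent polynomial times $\prod_{i<j}F(\zeta_i^2/\zeta_j^2)$. Its series therefore converges absolutely when $|\zeta_i/\zeta_j|<x^{-2}$ for all $i<j$.*

*Proof.* Put $z_k=\zeta_k^2$. Normal ordering gives $\prod_{i<j}(1-q^2z_i/z_j)F(z_i/z_j)$ times an integral, with one variable $\xi_a$ for each position $a$ of a plus sign. The integrand is a Laurent polynomial times
$$\frac{\prod_{a<a'}(\xi_{a'}-\xi_a)(\xi_{a'}-q^2\xi_a)}{\prod_a\prod_{k\le a}(\xi_a-qz_k)\prod_{k\ge a}(q\xi_a-z_k)}.\tag{2.2.1}$$
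The contours enclose $0$ and the poles $qz_k$, but not the poles $z_k/q$.

Evaluate the integral by residues. The numerator prevents two variables from sitting at the same $qz_k$. So the poles at $q^2z_k=z_l$ ($k<l$) are simple, and the prefactor cancels them. There is no pole at $z_k=z_l$, since the contours are not pinched there. ∎

Let $\mathcal A$ be the annulus $1\le|\zeta|\le1/x$.

**Lemma 2.2.** *We have $\Phi_\mu(\zeta)^\dagger=\Phi_{-\mu}(1/(x\bar\zeta))$. For finite $v$, the vector $\Phi_\mu(\zeta)v$ is holomorphic in $0<|\zeta|<x^{-3/2}$. On $\mathcal A$ we have $\|\Phi_\mu(\zeta)\|\le g^{-1/2}$. For $|\zeta|=1$ the map $U(\zeta):v\mapsto g^{1/2}(\Phi_+(\zeta)v,\Phi_-(\zeta)v)$ is unitary.*

*Proof.* Take adjoints in (2.1.1), using $f_i^\dagger=q^{-1}t_ie_i$ and $e_i^\dagger=qf_it_i^{-1}$. The operators $\Psi_\mu=\Phi_{-\mu}(\zeta)^\dagger$ then satisfy (2.1.1) with $\zeta$ replaced by $-1/(q\bar\zeta)$, and they have the right normalization. This proves the first claim.

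Thus $\|\Phi_\mu(\zeta)v\|^2$ is a two-point function with ratio $x|\zeta|^2$, and Lemma 2.1 gives the second claim. For $|\zeta|=1$, (2.1.3) says that $U(\zeta)$ is unitary. This gives the bound on the inner circle of $\mathcal A$, and taking adjoints gives it on the outer circle. The maximum principle, applied to matrix elements, gives it in between. ∎

## 3. The spectral gap

### 3.1. *A commuting family*

Put
$$\chi(z)=F(z)\frac{(q^8z^2;q^8)_\infty}{(q^{10}z^2;q^8)_\infty},\qquad\psi(z)=(1-q^2z)\chi(z).$$
The function $\chi$ is holomorphic and has no zero in $|z|<x^{-4}$. From the products,
$$F(z)F(q^2z)=\frac1{1-q^4z},\qquad\psi(z)\psi(q^2z)F(q^4z^2)=1-q^2z.\tag{3.1.1}$$
The operator to be studied is
$$A=\phi_+\phi_-,\qquad\phi_\mu=\Phi_\mu(x^{-1/2})/\chi(1).$$
By Lemma 2.2, $\phi_+=\phi_-^\dagger$, so $A\ge0$. For $\zeta\in\mathcal A$ define
$$T(\zeta)=g\sum_\mu k_\mu(\zeta)\,\Phi_{-\mu}\bigl(1/(x\zeta)\bigr)\Phi_\mu(\zeta),$$
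$$k_-(\zeta)=\frac{\chi(\zeta^2/x)}{\chi(\zeta^{-2}/x)},\qquad k_+(\zeta)=\frac{1-x\zeta^2}{\zeta^2-x}\,k_-(\zeta).$$
This is the transfer matrix of [JKKKM] with boundary parameter $r=x$.

**Lemma 3.1.**

(i) *$T(x^{-1/2})=A$, $\ T(\zeta)^\dagger=T(\bar\zeta)$ and $T(-\zeta)=T(\zeta)$.*

(ii) *For $|\zeta|=1$, $\ T(\zeta)=U(1/\zeta)^\dagger\,\mathrm{diag}(k_+,k_-)\,U(\zeta)$ is unitary.*

(iii) *$T(1/(x\zeta))=T(\zeta)$, and the operators $T(\zeta)$ commute.*

(iv) *For finite $v$, $\ T(\zeta)v$ extends holomorphically to $x^{1/2}<|\zeta|<x^{-3/2}$.*

*Proof.* At $\zeta=x^{-1/2}$ we have $k_+=0$, and $gk_-=\chi(1)^{-2}$ by (3.1.1). The operator $T$ preserves the charge, so it commutes with $(-1)^D$ and is even in $\zeta$. The rest of (i) and (ii) follows from Lemma 2.2.

By analyticity it suffices to prove (iii) on the circle $|z|=1$, where $z=x\zeta^2$. By (3.1.1),
$$T(\zeta)=\frac{g\,K(z)\,G(\zeta,1/(x\zeta))}{z\,\psi(z)\psi(1/z)F(z^2)},\qquad K(z)=(z-x^2)\langle-+|+x(1-z)\langle+-|.$$
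Direct multiplication gives $K(z)\check R(z)=z(z^2-x^2)K(1/z)$. With (2.1.2) this proves the symmetry.

Now let $\zeta=x^{-1/2}u$ and $\zeta'=x^{-1/2}u'$. Use (2.1.2) to bring both $T(\zeta')T(\zeta)$ and $T(\zeta)T(\zeta')$ to the order of arguments $x^{-1/2}(u',u,1/u,1/u')$. The scalar factors agree, so we need
$$\bigl(K(u^2)\otimes K(u'^2)\bigr)\check R_{23}(\tfrac1{uu'})\check R_{12}(\tfrac u{u'})=\bigl(K(u'^2)\otimes K(u^2)\bigr)\check R_{23}(\tfrac1{uu'})\check R_{34}(\tfrac u{u'}).$$
Write $(K_1,K_2)$ and $(K_1',K_2')$ for the coefficients of $K(u^2)$ and $K(u'^2)$. Four of the six components agree identically. The other two reduce to
$$\mathsf b(\tfrac u{u'})\,\mathsf c(\tfrac1{uu'})\,(K_1K_1'-K_2K_2')=\mathsf c(\tfrac u{u'})\,\mathsf a(\tfrac1{uu'})\,(K_1K_2'-K_2K_1').$$
This holds because the two brackets equal $(1-x^2)(u^2u'^2-x^2)$ and $x(1-x^2)(u^2-u'^2)$.

For (iv), the squared norm of $\Phi_{-\mu}(1/(x\zeta))\Phi_\mu(\zeta)v$ is a four-point function at $(\zeta,1/(x\zeta),\bar\zeta,1/(x\bar\zeta))$. The ratios of its arguments have moduli $1$ or $(x|\zeta|^2)^{\pm1}$. By Lemma 2.1 it is locally bounded in the stated annulus, where the $k_\mu$ are also holomorphic. ∎

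### 3.2. *The gap*

The map $w=z+1/z$, with $z=x\zeta^2$, sends $\mathcal A$ onto a closed elliptic domain $\mathcal E$. It sends the middle circle onto $[-2,2]$ and the point $\zeta=x^{-1/2}$ to $w=2$.

For $w_0\in[-2,2]$, let $m_{w_0}$ be a conformal map of $\mathcal E$ onto the unit disc that vanishes at $w_0$. Put
$$\theta=\max\Bigl\{x,\ \max_{w_0}|m_{w_0}(2)|\Bigr\}<1.$$
By Schwarz's lemma $\theta$ increases with $x$. Also $\theta=O(x)$ as $x\to0$, because $\mathcal E$ contains the disc of radius $1/x-x$.

**Proposition 3.2.** *The spectrum of $A$ lies in $[0,\theta]\cup\{1\}$. A vector fixed by $A$ is fixed by every $T(\zeta)$.*

*Proof.* The Laurent coefficients $T_n$ of $T$ are commuting bounded self-adjoint operators. Realize them as multiplication by functions $\lambda_n$ on a measure space.

By Lemma 3.1(iv), $\sum_n\|T_nv\|r^n<\infty$ for finite $v$ and $x^{1/2}<r<x^{-3/2}$. Finite vectors are dense. Hence, at almost every point of the measure space, $\lambda(\zeta)=\sum\lambda_n\zeta^n$ is holomorphic in this larger annulus. Apply Lemma 3.1(i)–(iii) on a countable dense set of values of $\zeta$. We find, again almost everywhere, that
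$$|\lambda|=1\text{ on }|\zeta|=1,\qquad\lambda(\zeta)=\lambda(-\zeta)=\lambda(1/(x\zeta)),\qquad\lambda(x^{-1/2})\ge0 .$$

The first property gives $\lambda(\zeta)\overline{\lambda(1/\bar\zeta)}=1$ for $x^{1/2}<|\zeta|<x^{-1/2}$, so $\lambda$ has no zero there. By symmetry, all its zeros in $\mathcal A$ lie on the middle circle. Thus $\lambda$ is a holomorphic function of $w\in\mathcal E$, of modulus one on the boundary, with zeros only in $[-2,2]$.

If there is no zero, $\lambda$ is constant, and the constant is $1$. If there is a zero $w_0$, Schwarz's lemma bounds the value at $w=2$ by $|m_{w_0}(2)|\le\theta$. ∎

It follows that $\|\phi_\mu\|\le1$. If $\Pi$ is the projection onto $\ker(A-1)$, then $\|A^j-\Pi\|\le\theta^j$.

### 3.3. *The top eigenvector*

**Proposition 3.3.** *The space $\ker(A-1)$ is spanned by one vector $B$, of charge $0$, with $(B,|0\rangle)=1$. There is an increasing function $M$ on $[0,1)$, independent of $q$, such that*
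$$\|s^DB\|^2\le M(x^2s^4)\qquad(0<s<x^{-1/2}).\tag{3.3.1}$$

*Proof.* *Uniqueness.* Let $B\ne0$ be a fixed vector. Since $A$ preserves the charge, we may assume that $B$ has charge $J$. For $|\zeta|=1$, Lemma 3.1(ii) gives $k_\mu(\zeta)\Phi_\mu(\zeta)B=\Phi_\mu(1/\zeta)B$. We use the case $\mu=-$ and the adjoint of the case $\mu=+$:
$$k_-(\zeta)\Phi_-(\zeta)B=\Phi_-(1/\zeta)B,\qquad(B,\Phi_-(\zeta/x)v)=k_+(\zeta)\,(B,\Phi_-(1/(x\zeta))v).$$
Put $Y=\zeta^2$, and define
$$I(Y)=\frac{e^{-P_+(Y)}e^{P_-(1/Y)}B}{\chi(Y/x)},\qquad I_v(Y)=\frac{(B,e^{P_+(Y/x^2)}e^{-P_-(1/(x^2Y))}v)}{\psi(Y/x)},$$
where $v$ is finite of charge $J$. By Lemma 2.2, $I_v$ and each graded component of $I$ are holomorphic in $|Y|\le1$. At $Y=0$ we have $I=B$ and $I_v=(B,v)$.

Insert the bosonic form of $\Phi_-$ into the two relations. Multiply the first by $e^{-P_+(Y)-P_+(1/Y)}$. In the second, replace the test vector by its image under $e^{-P_-(Y/x^2)-P_-(1/(x^2Y))}$. Since $k_+=Y^{-1}\psi(Y/x)/\psi(1/(xY))$, they become
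$$Y^JI(1/Y)=I(Y),\qquad Y^JI_v(Y)=I_v(1/Y).$$
By Liouville's theorem the first excludes $J<0$, and the second excludes $J>0$. So $J=0$, and $I$ and $I_v$ are constant:
$$e^{P_-(1/Y)}B=\chi(Y/x)e^{P_+(Y)}B,\qquad(B,e^{P_+(z)}v)=\psi(xz)\,(B,e^{P_-(1/(x^4z))}v).\tag{3.3.2}$$

The coefficients of $e^{P_+(z)}$ generate $\mathbf C[b_1,b_2,\dots]$, and likewise for $e^{P_-}$ and the derivatives. So each relation in (3.3.2) determines $B$ from its constant term, which we normalize to $1$. The solutions are
$$B=\exp\sum_n\Bigl(\beta_nb_n-\frac{b_n^2}{2\gamma_n}\Bigr),\qquad\bigl(B,e^{\sum r_nb_n}\bigr)=\exp\sum_n\bigl(\ell_nr_n-\tfrac12\gamma_nx^{4n}r_n^2\bigr),\tag{3.3.3}$$
where
$$\sum\gamma_n\beta_nz^n=-\log\chi(z/x)-\tfrac12\sum\gamma_nz^{2n},\qquad\sum\ell_nz^n=\log\psi(xz)+\tfrac12\sum\gamma_nx^{4n}z^{2n}.$$

*The bound.* The coefficient of $z^n$ in $\log\chi$ has modulus at most $3x^{4n}/n$, and $x^{2n}/2n\le\gamma_n\le x^{2n}/n$. Hence $|\beta_n|\le8x^{-n}$ and $|\ell_n|\le5x^{3n}/n$. Pair the two Gaussians (3.3.3), and put $y=x^2s^4$. As a power series in $s$,
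$$(B,s^{2D}B)=\prod_n(1-y^{2n})^{-1/2}\exp\frac{\beta_n\ell_ns^{4n}-\frac12s^{8n}(\gamma_nx^{4n}\beta_n^2+\ell_n^2/\gamma_n)}{1-y^{2n}}.$$
Each numerator is bounded by $C|y|^n/n$ with an absolute constant $C$. So the product is holomorphic for $|y|<1$, and (3.3.1) follows.

*Existence.* By what we have shown, $\|\Pi|0\rangle\|^2$ is either $0$ or at least $1/M(x^2)$. It is the locally uniform limit of the functions $(|0\rangle,A^j|0\rangle)$, which are continuous in $x$ by (2.2.1). So it is continuous, and it vanishes either for all $x\in(0,1)$ or for none. As $x\to0$ we have $(|0\rangle,A|0\rangle)=F(1)/\chi(1)^2\to1$, while $\theta\to0$. Hence $\Pi|0\rangle\neq0$ for small $x$, and therefore for all $x$. ∎

## 4. The eigenvectors of $\mathcal H$

### 4.1. *The embedding*

For $v\in V(\Lambda_0)$ put $\hat v=x^{-D/2}v$. For even $n\ge l(p)$ define
$$c(p,v)=(B,G_n(p)\hat v),\qquad G_n(p)=\phi_{p(n)}\cdots\phi_{p(1)}.\tag{4.1.1}$$
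This does not depend on $n$, because $G_{n+2}(p)=AG_n(p)$ and $AB=B$. Clearly $c(\emptyset,|0\rangle)=1$. By §3, for even $n$,
$$G_n(p)\hat v=c(p,v)\,B/\|B\|^2+O(\theta^{n/2}).\tag{4.1.2}$$

In this section, implied constants may depend on $p,v,q$, but not on $n$ or $k$. If $v$ is defined over $\mathbf Q(q)$, they grow at most like a power of $1/x$ as $x\to0$.

Let $p'$ be $\sigma_k^\pm p$ or $Q_kp$, with $k$ large, and let $n$ be the largest even integer below $k$. Then $c(p',v)=(B,\Gamma G_n(p)\hat v)$. Here $\Gamma$ is a word of length four in $\phi_\pm$ that depends only on the operation and the parity of $k$. For $\sigma_k^\pm$ the word changes the charge, so $(B,\Gamma B)=0$. For $Q_k$ we compare with the case $p=\emptyset$, $v=|0\rangle$. In this way (4.1.2) gives
$$c(\sigma_k^\pm p,v)=O(\theta^{k/2}),\qquad c(Q_kp,v)-R_kc(p,v)=O(\theta^{k/2}).\tag{4.1.3}$$
Since $s_k(p)$ is bounded in $k$, the series (1.2.1–2) converge geometrically.

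### 4.2. *The Chevalley generators*

We first settle a question of domains. On $\mathcal F$ we have $J^2=O(D+1)$. So an irreducible component for $(e_i,f_i,t_i)$ that meets degree $N$ has highest weight $L=O(\sqrt N+1)$. On this component $e_i,f_i,t_i^{\pm1}$ have norm at most $(L+1)x^{-2L}$.

These operators therefore preserve $\mathcal D=\bigcup_{s>1}\mathrm{Dom}(s^D)$. So do the $\phi_\mu$, by Lemma 2.2, and (2.1.1) extends to $\mathcal D$. By (3.3.1) with $s=x^{-1/4}$, we have $B\in\mathcal D$, and the norms of $DB$, $e_i^\dagger B$, $f_i^\dagger B$ grow at most like a power of $1/x$.

Put $\hat e_i=x^{1/2}e_i$ and $\hat f_i=x^{-1/2}f_i$, so that $\widehat{e_iv}=\hat e_i\hat v$ and $\widehat{f_iv}=\hat f_i\hat v$. The operators $\phi_\mu,\hat e_i,\hat f_i,t_i$ satisfy (2.1.1) with $\zeta=1$. Moving $\hat e_1$ to the left through $G_n(p)$ gives
$$c(p,e_1v)=\sum_{k\le n}q^{-2s_k(p)}c(\sigma_k^-p,v)+q^{-2s_{n+1}(p)}\bigl(\hat e_1^\dagger B,G_n(p)\hat v\bigr).$$
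The vector $\hat e_1^\dagger B$ has non-zero charge, so it is orthogonal to $B$. By (4.1.2) the last term is $O(\theta^{n/2})$. Letting $n\to\infty$ gives $c(\cdot,e_1v)=e_1c(\cdot,v)$.

The same computation applies to $e_0,f_0,f_1$. For $f_i$ one also moves $t_i$ to the left and uses $t_1B=B$, $t_0B=qB$. This produces exactly the powers of $q$ in (1.2.1). The statement for $t_i$ is conservation of charge.

The kernel of $v\mapsto c(\cdot,v)$ is thus a proper submodule, so it is zero.

### 4.3. *The Hamiltonian*

Let $h_k$ act on the sites $k,k+1$ as $(1+q^2)/(1-q^2)$ on equal signs, and as $2qQ_k/(1-q^2)$ on distinct signs. Substituting the definition of $\omega$ into (1.2.2) gives
$$\mathcal H=\frac s2+\frac12\sum_kk\Bigl(h_k-\frac{2qR_k}{1-q^2}\Bigr).\tag{4.3.1}$$

Write $\partial_k=\zeta_k\,\partial/\partial\zeta_k$. Differentiating (2.1.2) at equal arguments gives
$$(\partial_{k+1}-\partial_k)G=(h_k-\kappa)G$$
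for a scalar $\kappa$. We also have
$$\sum_{k<n}k(\partial_{k+1}-\partial_k)=n\partial_n-\sum_{k\le n}\partial_k,\qquad\sum_{k\le n}\partial_kG=[D,G].$$
Set all arguments equal to $x^{-1/2}$. The derivative $\phi_+'=[D,\phi_+]$ is bounded, by Cauchy's estimate on $\mathcal A$. For large even $n$ we obtain
$$\begin{aligned}
\sum_{k<n}k\,\bigl((h_k-\kappa)c(\cdot,v)\bigr)(p)&=c(p,Dv)+n\bigl(B,\phi_+'\phi_-G_{n-2}(p)\hat v\bigr)-\bigl(DB,G_n(p)\hat v\bigr)\\
&=c(p,Dv)+E_n\,c(p,v)+O(n\theta^{n/2}).
\end{aligned}\tag{4.3.2}$$
The second line uses (4.1.2), and
$$E_n=\bigl\{n(B,\phi_+'\phi_-B)-(DB,B)\bigr\}/\|B\|^2$$
is independent of $p$ and $v$. For $p=\emptyset$ and $v=|0\rangle$, (4.3.2) reads
$$\sum_{k<n}k\Bigl(\frac{2qR_k}{1-q^2}-\kappa\Bigr)=E_n+O(n\theta^{n/2}).$$
Multiply this by $c(p,v)$, subtract it from (4.3.2), and let $n\to\infty$. By (4.3.1), $\mathcal H$ acts on $v$ as $J/4+D/2=d$. Theorem 1.1 is proved. ∎

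## 5. The highest weight vector in closed form

### 5.1. *The coefficient formula*

Put $\eta(v)=(B,x^{-D/2}v)$. By (4.1.1),
$$c(p,|0\rangle)=\chi(1)^{-2m}\,\eta\bigl(\Phi_{p(2m)}(1)\cdots\Phi_{p(1)}(1)|0\rangle\bigr).$$
By (3.3.3), for signs $\nu_a=\pm1$,
$$\eta\Bigl(e^{\sum\nu_aP_+(z_a)}\Bigr)=\prod_a\psi(z_a)^{\nu_a}\prod_{\nu_a=-1}F(z_a^2)^{-1}\prod_{a<a'}F(z_az_{a'})^{-\nu_a\nu_{a'}}.$$
Normal order the product of vertex operators and apply this formula. Each site contributes the point $z=1$ with $\nu=1$. Each $X(\xi)$ contributes the points $q\xi$ and $\xi/q$ with $\nu=-1$. By (3.1.1), the factors that depend on the $\xi$'s are as follows.

- Each $\xi$ gives $(1-q^2\xi^2)/(1-q\xi)=1+q\xi$.
- Each pair of a $\xi$ and a site gives $(1-q^3\xi)^{-1}$.
- Each pair $\xi,\xi'$ gives $(1-q^2\xi\xi')(1-q^4\xi\xi')$.

All the expansions converge uniformly on $|\xi|=1$, so we may sum under the integral. The commutator defining $\Phi_+$ supplies one factor $\xi_j$ besides (2.2.1). Up to a constant that depends only on $m$ and $q$, we find that $c(p,|0\rangle)$ equals
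$$\oint\prod_j\frac{\xi_j(1+q\xi_j)\,d\xi_j}{(\xi_j-q)^{a_j}(q\xi_j-1)^{2m+1-a_j}(1-q^3\xi_j)^{2m}}\prod_{i<j}(\xi_j-\xi_i)(\xi_j-q^2\xi_i)(1-q^2\xi_i\xi_j)(1-q^4\xi_i\xi_j).$$
The only pole inside the unit circle is $\xi_j=q$.

Substitute $\xi=(q+\varepsilon u)/(1+q\varepsilon u)$. Then $(\xi-q)/(q\xi-1)=-\varepsilon u$. Up to constants and powers of the denominators $1+q\varepsilon u$,
$$\begin{gathered}
\xi\sim1+\varepsilon u/q,\qquad1+q\xi\sim1+2\varepsilon^2u,\qquad1-q^3\xi\sim1+\varepsilon^2u,\\
(\xi_j-\xi_i)(1-q^2\xi_i\xi_j)\sim y_j-y_i,\qquad\xi_j-q^2\xi_i\sim1+u_j+\varepsilon^2u_iu_j,\\
1-q^4\xi_i\xi_j\sim(1+\varepsilon^2u_i)(1+\varepsilon^2u_j)-\varepsilon^2 .
\end{gathered}$$
The total power of $1+q\varepsilon u_j$ is $(2m+1)+2m-4-4(m-1)=1$, and $(1+q\varepsilon u)(1+\varepsilon u/q)=1+y$. This gives the formula of Theorem 1.2 up to a constant.

To fix the constant, we show that the stated coefficient is $1$ when $a_j=2j$ for all $j$. Put $S_i=1+\varepsilon^2u_i$. Then
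$$(1+S_iu_m)\bigl(S_i(1+\varepsilon^2u_m)-\varepsilon^2\bigr)=S_i^2y_m+S_i-\varepsilon^2 .$$
For $a_m=2m$, take $y=y_m$ as the local coordinate at $u_m=0$. The residue in this variable is
$$\operatorname{Res}_{y=0}\ \frac{(1+y)\,dy}{y^{2m}}\prod_{i<m}(y-y_i)(S_i^2y+S_i-\varepsilon^2)=\prod_{i<m}S_i^2 .$$
This turns (1.2.3) into the same expression for $m-1$. By induction the coefficient is $1$, and the formula is proved.

*Example.* For $a=(1)$ the formula gives $-\varepsilon$. For $a=(1,2)$ it gives $-\varepsilon^3(1-\varepsilon^2)$. For $a=(1,3)$ it gives $\varepsilon^2\{(1-\varepsilon^2)(2-\varepsilon^2)+\varepsilon^2\}=2\varepsilon^2-2\varepsilon^4+\varepsilon^6$. These are the entries $|1\rangle$, $|12\rangle$ and $|11\rangle$ of the table in [FM, §3.2].

The formula shows that $c(p,|0\rangle)\in\varepsilon^{\iota(p)}\mathbf Z[\varepsilon^{\pm2}]$. Negative powers of $\varepsilon^2$ are excluded in §6.2.

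For the descendants we use the operators $g_+=f_0-t_1e_1$ and $g_-=f_1-t_0e_0$ of [FM, Proposition 3.1]. In their action (1.2.1) the tails cancel, leaving finite sums with coefficients in $\mathbf Z[q^{\pm1}]$. By induction on the degree, a monomial in $f_0,f_1$ applied to $|0\rangle$ is a $\mathbf Z[q^{\pm1}]$-combination of monomials in $g_\pm$ applied to $|0\rangle$. Its coefficients therefore lie in $\mathbf Z[q^{\pm1},\varepsilon^{\pm1}]=\mathbf Z[q^{\pm1},\varepsilon]$.

### 5.2. *The finite linear system*

In [FM, §3.2] the highest weight vector is defined by $g_-c=g_+^2c=0$ and $c(\emptyset)=1$. The function $c(\cdot,|0\rangle)$ solves these equations, by Theorem 1.1. Foda and Miwa extract a subsystem that is block triangular in $l(p)$, and conjecture that its diagonal blocks are invertible.

On functions of $N$ signs put
$$(L_rc)(p)=\sum_k[r+2s_k(p)]\,c(\sigma_k^+p),\qquad L_r^{(j)}=L_r^j/[j]!.$$
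Let $\Delta(N,j)$ be the determinant of $L_2^{(j)}$, as a map from functions on configurations with sign sum $j$ to functions on those with sign sum $-j$. Let $\nu(N,j)$ be its size. Reading off (3.2.5–6) of [FM], the block of length $l$ has determinant $\pm\Delta(l-1,1)$ for even $l$. For odd $l$, after reversing all signs, it has determinant $\pm\Delta(l-1,2)$.

**Proposition 5.1.** *We have $\Delta(N,0)=1$, and for $j\ge1$*
$$\Delta(N,j)=\pm[2]^{\nu(N-1,j-1)}\Bigl(\frac{[j+1]}{[2][j]}\Bigr)^{\nu(N-1,j+1)}\Delta(N-1,j-1)\,\Delta(N-1,j+1),$$
*where empty determinants are $1$. Hence all the blocks are invertible for $-1<q<0$, and the highest weight vector of [FM] is $c(\cdot,|0\rangle)$.*

*Proof.* Write $(q-q^{-1})L_r=q^rC_+-q^{-r}C_-$, where $(C_\pm c)(p)=\sum_kq^{\pm2s_k(p)}c(\sigma_k^+p)$. Comparing the coefficients of each pair of sites gives $C_-C_+=q^2C_+C_-$. Hence $L_rL_{r'}=L_{r'+1}L_{r-1}$, and so
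$$L_{r+1}^j=L_{r+j}L_r^{j-1}.\tag{5.2.1}$$
Split a function according to its first sign. Then
$$L_r^{(j)}=\begin{pmatrix}L_{r+1}^{(j)}&0\\ [r]\,L_r^{(j-1)}&L_{r-1}^{(j)}\end{pmatrix}.$$
This is clear for $j=1$. The inductive step follows from (5.2.1) and $L_{r+j}+[j]L_{r-1}=[j+1]L_r$.

Take $r=2$. The lower left block is invertible by induction on $N$. Using (5.2.1) twice, its Schur complement is, up to sign,
$$L_3^{(j)}\bigl([2]L_2^{(j-1)}\bigr)^{-1}L_1^{(j)}=\frac{L_{j+2}L_1^{(j)}}{[2][j]}=\frac{[j+1]}{[2][j]}\,L_2^{(j+1)}.\qquad∎$$

*Example.* For $l=2,3,4,5$ the determinants are, up to sign, $[2]$, $[2]^2$, $[2]^4$ and $[2]^8[3]$.

## 6. The low-temperature limit

### 6.1. *The crystal base*

We prove Theorem 1.3. Rationality follows from §5.1.

For the limit $q\to0$ we use the theorem of [DJO], quoted in [DFJMN, (2.4–5)]. It says that the coefficients of $\Phi_\mu(1)v_p$ in the lifted crystal base are regular at $q=0$. They all vanish there, except that of the path $(p(2),p(3),\dots)$ when $\mu=p(1)$, which is $1$.

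The $v_p$ are orthonormal at $q=0$, the map $U(1)$ is unitary, and $g\to1$. So the one surviving component carries all the norm in the limit, and the convergence holds in norm. Iterating, for a fixed even $n\ge l(p),l(p')$,
$$w:=\Phi_{p(n)}(1)\cdots\Phi_{p(1)}(1)v_{p'}=\delta_{pp'}|0\rangle+w',\qquad\|w'\|\to0\quad(x\to0).$$
For $x\le1/4$ the operators $\Phi_\mu(4)$ are uniformly bounded, so $\|4^Dw'\|$ stays bounded. Hence $\|2^Dw'\|^2\le\|w'\|\,\|4^Dw'\|\to0$. By (3.3.1),
$$|\eta(w')|\le\|(2\sqrt x)^{-D}B\|\,\|2^Dw'\|\le M(1/16)^{1/2}\|2^Dw'\|\to0 .$$
Since $\chi(1)\to1$, we get $c(p,v_{p'})\to\delta_{pp'}$.

In [DFJMN] one takes the highest weight component of $\Phi_{p(n)}(1)\cdots\Phi_{p(1)}(1)v$, divides by the same quantity for $p=\emptyset$ and $v=|0\rangle$, and lets $n\to\infty$. We have $(|0\rangle,B)=1$, and $(|1\rangle,\phi_-B)=1$ by (3.3.2). So (4.1.2) shows that this ratio is $c(p,v)+O(\theta^{n/2})$, for both parities of $n$. The ratio is rational in $q$, because the factors $F$ of Lemma 2.1 cancel.

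A rational function that is $O(x^k)$ as $x\to0$ is divisible by $q^k$. Since $\theta=O(x)$, the convergence is therefore also $q$-adic. Theorem 1.3 is proved. ∎

### 6.2. *Power series*

The last argument applies equally to (4.1.3) and to the remainders in §4.2–3. So Theorem 1.1 also holds with $q$-adic sums, and its coefficients for $v=v_{p'}$ lie in $\mathbf Q[[q]]$.

**Corollary 6.1** (Conjecture 4.1 of [FM]). *Consider functions with values in $\mathbf Q[[q]]$ on which (1.2.2) converges $q$-adically. Among them, $c(\cdot,|0\rangle)$ is the only spin-$0$ solution of $\mathcal Hc=0$ with $c(\emptyset)=1$ and $R_k=c(Q_k\emptyset)$. With these $R_k$, the eigenvectors of spin $s$ and energy $\omega$ are exactly the $\mathbf Q[[q]]$-combinations of the $c(\cdot,v_{p'})$ with $s(p')=s$ and $\omega(p')=\omega$.*

*Proof.* For a spin-$0$ path $p\ne\emptyset$ we have $\omega(p)>0$, and the ground-state equation reads
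$$\omega(p)c(p)=-\varepsilon\sum_kk\bigl(c(Q_kp)-c(Q_k\emptyset)c(p)\bigr).\tag{6.2.1}$$
Two solutions that agree modulo $q^r$ therefore agree modulo $q^{r+1}$. This proves uniqueness.

Modulo $q$, the operator $\mathcal H$ is multiplication by $\omega(p)$. By Theorem 1.3, $v_{p'}$ therefore has spin $s(p')$ and $d$-eigenvalue $\omega(p')$.

Let $c$ be an eigenvector of spin $s$ and energy $\omega$. By Theorem 1.3 we can subtract a combination of the $c(\cdot,v_{p'})$ so that $c$ vanishes on the finitely many paths with $s(p)=s$ and $\omega(p)=\omega$. The eigenvalue equation then shows that $c$ is divisible by $q$. Repeating the argument with $c/q$ gives $c=0$. ∎

Finally, $\iota(Q_kp)\ge\iota(p)-1$. By induction on $r$, (6.2.1) shows that $c(p,|0\rangle)$ is divisible by $\varepsilon^{\min(r,\iota(p))}$ for every $r$. With §5.1 this gives $c(p,|0\rangle)\in\varepsilon^{\iota(p)}\mathbf Z[\varepsilon^2]$, which completes the proof of Theorem 1.2. ∎
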